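\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\ph}{\varphi}
\newcommand{\dW}{d_{\mathrm{W}}}

\title{A short proof of the diffusion approximation error bound\\
for the $G/G/1$ workload}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Braverman--Scully bound on the Wasserstein distance
between the steady-state $G/G/1$ workload and its exponential approximation. The
hypotheses are the same and the constant is slightly smaller. We write Lindley's
equation in characteristic functions and multiply it by the characteristic
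function of the exponential law. The result is an exact linear relation between
four probability laws, and the bound follows from the triangle inequality. The
proof uses no basic adjoint relationship, Poisson equation, or Stein factor.

The same equation controls the boundary term in the bound. This gives an error of
order $1-\rho$, with explicit three-moment constants, for arbitrary interarrival
distributions. It also implies the second theorem of Braverman and Scully, which
assumes a bounded nonincreasing hazard rate.
\end{abstract}

\section{Introduction}

The steady-state workload of a heavily loaded single-server queue is nearly
exponential, with a mean determined by two moments of the interarrival and service
times. To use this approximation at a given load $\rho$, one needs to know the
size of the error. \citet{BS}, henceforth BS, study this question for general
primitives. Their Theorem~1 bounds the Wasserstein error by interior terms, which
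are of order $1-\rho$ and involve three moments, and a boundary term, which
involves the idle period. Their Theorem~2 bounds the error in the mean, and with
it the boundary term, when the interarrival hazard rate is bounded and
nonincreasing.

BS prove the first theorem in continuous time. They derive a basic adjoint
relationship (BAR), apply it to a compensated workload, expand its jump terms, and
convert event averages into time averages. They then insert the solution of a
Poisson equation, check that it is admissible in the BAR, and estimate the
remainders with known bounds on its second and third derivatives. Their second
theorem takes a separate and much longer argument, built on the Poisson equation
of the queue itself.

Our main goal is to prove the first theorem by one algebraic step. Let $W$ be the
stationary waiting time and $\Ex$ the approximating exponential variable, both
unscaled. We show that Lindley's equation can be rewritten as
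\begin{equation}\label{eq:intro}
\law(W+L)-\law(\Ex-J)=\law(\Ex+W+L)-\law(\Ex+W+D),
\end{equation}
where $\law$ denotes the law and all summands are independent. The variables $L$
and $D$ are built explicitly from the primitives, and $J$ is the equilibrium idle
time. The two laws on the right are at most $\E|L|+\E|D|$ apart, so the same is
true of the two laws on the left. This is the error bound.

Our second goal is to bound $\E J$, which is the boundary term. A version of the
equation behind \eqref{eq:intro} gives the density of $W+L$ explicitly, and a few
more lines bound $\E J$ with no assumption on the hazard rate. We thus recover
both $G/G/1$ theorems of BS with their constants. The only queueing facts we take
as given are Lindley's recursion and the description of steady-state laws as
averages over a regeneration cycle. BS also apply their method to other models,
which we do not treat.

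\subsection{Literature review}

Expanding the transform of the equation of \citet{Lindley} is the classical route
to the heavy-traffic limit. It goes back to \citet{King61,King62}; see \citet{HM}
for a modern form. We keep the expansion exact and read the outcome as an identity
between measures. \citet{Koll76,Koll81} obtains stochastic bounds and a
second-order approximation for the waiting time, using in the latter paper a
convolution equation that links it to a ladder height. Our Lemma~\ref{lem:density}
is a relation of that kind.

The closest error bounds other than those of BS also come from Stein's method.
\citet{PR} bound the distance from a law to the exponential by twice the distance
to its equilibrium transform. Proposition~\ref{prop:four} is a relative of their
inequality: multiplying by the exponential characteristic function is the
transform counterpart of solving Stein's equation. \citet{GW} apply the inequality
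of \citet{PR} to the $G/G/1$ waiting time, with both the scaling and the error
expressed through ladder heights. \citet{ZS} apply Stein's equation directly to
the Lindley-type recursion of a discrete-time queue. With spare capacity
$\epsilon$, they get an error of order $\epsilon$ for bounded primitives and
$\epsilon\log(1/\epsilon)$ for light-tailed ones. \citet{CMM} give higher-order
bounds for Poisson arrivals. Our variable $L$ is the centered equilibrium
transform of \citet{PikeRen}, extended to nonzero means by \citet{Dobler}. The
centering $S-\rho U$ is taken from BS.

The variable $J$ is the limiting overshoot of the random walk with steps $U-S$,
where $U$ and $S$ are the interarrival and service times. \citet{Mog} bounded the
mean of this overshoot by a constant times $\E|U-S|^3/\E(U-S)^2$. Up to its
constant, the first inequality of our Theorem~\ref{thm:boundary} is therefore his,
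although BS do not use it. We give a direct proof, whose last step resembles the
concentration arguments used in normal approximation \citep{CGS}.

\subsection{Notation}

Let $x^+=\max(x,0)$ and $x^-=\max(-x,0)$. The variable $z$ is always purely
imaginary, and $\ph_A=\ph_A(z)=\E e^{zA}$. For a random variable $T$ we set
$\beta(T)=\E|T|^3/\E T^2$. The Wasserstein distance is
\[
\dW(A,B)=\sup_h|\E h(A)-\E h(B)|,
\]
where $h$ ranges over the bounded $1$-Lipschitz functions. It satisfies the
triangle inequality, is at most $\E|A-B|$ under any coupling, and depends only on
$\law(A)-\law(B)$. If it is finite and $B$ is integrable, then truncation shows
that $A$ is integrable and that the supremum is unchanged when unbounded
$1$-Lipschitz functions are allowed.

\subsection{Outline}

Section~\ref{sec:workload} contains the whole proof of the error bound.
Section~\ref{sec:boundary} bounds the boundary term, and Section~\ref{sec:future}
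lists two questions. The appendix matches our results with the remaining
assertions in Theorems~1 and~2 of BS.

\section{The G/G/1 workload}\label{sec:workload}

We first pass from the workload to the waiting time. We then expand the
characteristic function of one step of Lindley's recursion, derive
\eqref{eq:intro}, and add up the errors.

\subsection{The model}

Customer $k\ge0$ brings work $S_k$, and the next customer arrives $U_k$ time units
later. The two sequences are independent and i.i.d., with generic members
$S,U\ge0$ of positive mean. The server works at unit rate whenever work is
present. Let $\lambda=1/\E U$, $\rho=\lambda\E S$, and $\delta=1-\rho$, and let
$c_U^2$ and $c_S^2$ be the squared coefficients of variation. As in BS, we assume
throughout that
\begin{equation}\label{eq:assume}
\rho<1,\qquad U\text{ is nonlattice},\qquad \E U^3<\infty,\qquad \E S^3<\infty.
\end{equation}
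Let $V$ and $R$ be the workload and the residual interarrival time in steady
state, and let $X=\delta V$. Define
\[
\xi=S-U,\qquad \zeta=S-\rho U,\qquad a=-\E\xi=\delta/\lambda,\qquad
r=\lambda\E U^2/2,\qquad b=\E\big(R\,1(X=0)\big).
\]
The number $b$ is the boundary term. Note that $\E\zeta=0$ and
$\E\zeta^2=(\E S)^2(c_U^2+c_S^2)>0$. The approximation to $X$ is the exponential
variable $Y$ with mean $\lambda\E\zeta^2/2$.

\subsection{Lindley's equation and some basic identities}

Starting from an empty system, the work found by customer $k$ satisfies $W_0=0$
and $W_{k+1}=(W_k+S_k-U_k)^+$. Let $W$ have the steady-state law of this chain and
be independent of $(S,U)$. Then $(W+\xi)^+$ has the same law as $W$, which is
Lindley's equation. Set $I=(W+\xi)^-$ and note that $I\le U$.

The number of customers in a cycle, $N=\min\{k\ge1:W_k=0\}$, has finite mean, and
steady-state laws are cycle averages \citep[Sections~VI.1, X.1 and X.3]{Asm}. That
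is, for measurable $f\ge0$,
\[
\E f(W)=\frac{\E\sum_{k<N}f(W_k)}{\E N},\qquad
\E f(V,R)=\frac{\E\sum_{k<N}\int_0^{U_k}f\big((W_k+S_k-u)^+,U_k-u\big)\,du}
{\E N\,\E U}.
\]
Since $(S_k,U_k)$ is independent of $(W_k,1(k<N))$, these combine into the
textbook formula
\begin{equation}\label{eq:cycle}
\E f(V,R)=\lambda\,\E\int_0^U f\big((W+S-u)^+,\,U-u\big)\,du.
\end{equation}

\begin{lemma}\label{lem:basic}
We have $\dW(V,W)\le\E S+r$ and $b=\lambda\E I^2/2\le r$. Moreover, there is a
random variable $J\ge0$ with $\E J=b/\delta$ such that
\begin{equation}\label{eq:lindley}
\ph_W\,(1-\ph_\xi)=az\,\ph_{-J}.
\end{equation}
\end{lemma}

\begin{proof}
Since $|(W+S-u)^+-W|\le S+u$, formula \eqref{eq:cycle} gives
\begin{gather*}
\dW(V,W)\le\lambda\,\E\int_0^U(S+u)\,du=\E S+r,\\
b=\lambda\,\E\int_0^U(U-u)\,1(u\ge W+S)\,du=\lambda\E I^2/2\le r.
\end{gather*}
Next, take expectations in $e^{zx}+1=e^{zx^+}+e^{-zx^-}$ at $x=W+\xi$. By
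Lindley's equation,
\[
\ph_W\,(1-\ph_\xi)=1-\E e^{-zI}=z\int_0^\infty e^{-zu}\,\Prob(I>u)\,du.
\]
Dividing by $z$ and letting $z\to0$ shows that $\E I=a$. Let $J$ have density
$\Prob(I>u)/a$ on $(0,\infty)$. Then \eqref{eq:lindley} holds, and
$\E J=\E I^2/(2a)=b/\delta$.
\end{proof}

\subsection{An exact expansion}

Given $T$ with $\E T^2>0$ and $\E|T|^3<\infty$, define the law of $L_T$ by
\[
\E f(L_T)=\frac{2}{\E T^2}\,\E\Big(T^2\int_0^1(1-s)f(sT)\,ds\Big).
\]
The identity $e^w=1+w+w^2\int_0^1(1-s)e^{sw}\,ds$ and the choice $f(x)=|x|$ give,
respectively,
\begin{equation}\label{eq:L}
\ph_T=1+z\,\E T+\tfrac12z^2\,\E T^2\,\ph_{L_T}
\qquad\text{and}\qquad \E|L_T|=\beta(T)/3.
\end{equation}

\begin{lemma}\label{lem:expand}
Let $m=\E\zeta^2/(2a)$ and $L=L_\zeta$. There is a random variable $D$ with
$\E|D|\le\E S+(1+\rho)r$ such that
\begin{equation}\label{eq:expand}
1-\ph_\xi=az\,(\ph_D-mz\,\ph_L).
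\end{equation}
\end{lemma}

\begin{proof}
Define $D$ by $\E f(D)=a^{-1}\E\int_{\rho U}^Uf(S-u)\,du$. This is a probability
law because $\E(U-\rho U)=a$. Taking $f(x)=e^{zx}$ gives
$\ph_\zeta-\ph_\xi=az\,\ph_D$, while $1-\ph_\zeta=-amz^2\ph_L$ by \eqref{eq:L}.
The sum of these two equations is \eqref{eq:expand}. Finally,
$\E|D|\le a^{-1}\E\int_{\rho U}^U(S+u)\,du=\E S+(1+\rho)r$.
\end{proof}

\subsection{An identity between four laws}

\begin{proposition}\label{prop:four}
Let $m>0$ and the integrable random variables $L$ and $D$ be any triple satisfying
\eqref{eq:expand}. Let $\Ex$ be exponential with mean $m$, and take $W,L,D,J,\Ex$
independent. Then \eqref{eq:intro} holds, and
\begin{equation}\label{eq:Wbound}
\dW(W,\Ex)\le2\,\E|L|+\E|D|+\E J.
\end{equation}
\end{proposition}

\begin{proof}
Substitute \eqref{eq:expand} into \eqref{eq:lindley} and cancel $az$:
\begin{equation}\label{eq:key}
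\ph_W\ph_D-mz\,\ph_W\ph_L=\ph_{-J}.
\end{equation}
Multiply by $\ph_\Ex=1/(1-mz)$ and use $-mz\,\ph_\Ex=1-\ph_\Ex$ to get
\[
\ph_W\ph_L-\ph_\Ex\ph_{-J}=\ph_\Ex\ph_W\ph_L-\ph_\Ex\ph_W\ph_D.
\]
By uniqueness of Fourier transforms, this is \eqref{eq:intro}. Since $\dW$ depends
only on the difference of the two laws,
\[
\dW(W+L,\ \Ex-J)=\dW(\Ex+W+L,\ \Ex+W+D)\le\E|L|+\E|D|.
\]
By the triangle inequality, removing $L$ and $J$ on the left costs at most
$\E|L|+\E J$.
\end{proof}

\subsection{Putting the pieces together}

\begin{theorem}\label{thm:main}
Under \eqref{eq:assume},
\begin{equation}\label{eq:main}
\dW(X,Y)\le b+\delta\Big(\tfrac23\beta(\zeta)+2\,\E S+(2+\rho)r\Big).
\end{equation}
In particular, the bound in Theorem~1 of BS holds:
\begin{equation}\label{eq:BS}
\dW(X,Y)\le\Big[\frac{\delta\rho\lambda\E U^2}{2}+\rho b\Big]
+\Big[\frac{2\delta\,\E|S-\rho U|^3}{3(\E S)^2(c_U^2+c_S^2)}
+2\delta\,(\E S+\lambda\E U^2)\Big].
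\end{equation}
\end{theorem}

\begin{proof}
Take $m,L,D$ from Lemma~\ref{lem:expand}, so that $\delta\Ex$ has the law of $Y$.
By Lemma~\ref{lem:basic} and Proposition~\ref{prop:four},
\[
\dW(V,\Ex)\le(\E S+r)+\tfrac23\beta(\zeta)+\big(\E S+(1+\rho)r\big)+b/\delta.
\]
Multiplying by $\delta$ gives \eqref{eq:main}. The right side of \eqref{eq:BS}
exceeds that of \eqref{eq:main} by $\delta(2r-b)$, which is positive because
$b\le r$.
\end{proof}

\paragraph{Comparing the two proofs.}
Stationarity enters our proof through the bounded functions $e^{zx}$, so there are
no admissibility conditions to check. No moment of $W$ or $V$ is needed in
advance; their integrability follows from \eqref{eq:Wbound} and \eqref{eq:main}.
The expansion \eqref{eq:expand} is exact, so there are no remainders and no
derivatives to bound. BS obtain the two brackets in \eqref{eq:BS} as bounds on two
remainders of their expansion. We do not need that split, but
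Appendix~\ref{app:split} recovers it.

\section{The G/G/1 workload: the boundary term}\label{sec:boundary}

The only term of \eqref{eq:main} that is not explicit is $b$. To bound it we use a
second expansion. By \eqref{eq:L} with $T=\xi$, equation \eqref{eq:expand} also
holds for the triple
\begin{equation}\label{eq:triple}
m=\E\xi^2/(2a),\qquad L=L_\xi,\qquad D=0.
\end{equation}
In this section $m$ and $L$ have these values, and $W,L,J$ are independent.

\begin{theorem}\label{thm:boundary}
Assume \eqref{eq:assume}, and let $Y_2$ be exponential with mean
$\lambda\E(S-U)^2/2$. Then
\begin{align}
b&\le2\delta\,\beta(\xi),\label{eq:b}\\
|\E Y_2-\E X|&\le\delta\big(|r-\E S|+2\rho\,\beta(\xi)\big),\label{eq:mean}\\
\dW(X,Y_2)&\le\delta\big(\E S+r+\tfrac83\beta(\xi)\big).\label{eq:Y2}
\end{align}
\end{theorem}

By \eqref{eq:b}, the bound \eqref{eq:main} is at most $1-\rho$ times an explicit
expression in moments of order at most three. BS ask whether $b$ is of order
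$1-\rho$ for general interarrival times, and \eqref{eq:b} says that it is. This
order is exact for Poisson arrivals, where $b=\delta/\lambda$.
Appendix~\ref{app:constants} checks that \eqref{eq:mean} implies Theorem~2 of BS.
The proof rests on the following lemma.

\begin{lemma}\label{lem:density}
The variable $W+L$ has density $x\mapsto\Prob(-J<x<W)/m$. In particular, its
density is at most $1/m$, and
\begin{equation}\label{eq:mass}
\E J=m\,\Prob(W+L<0),\qquad \E W+\E J=m.
\end{equation}
\end{lemma}

\begin{proof}
Both $W$ and $J$ are integrable. By \eqref{eq:key} with $D=0$ and Fubini's
theorem, for $z\ne0$,
\[
m\,\ph_{W+L}=\frac{\ph_W-\ph_{-J}}{z}=\E\int_{-J}^We^{zx}\,dx
=\int_{-\infty}^{\infty}e^{zx}\,\Prob(-J<x<W)\,dx.
\]
This identifies the density. Integrating it over $(-\infty,0)$ and over the whole
line gives \eqref{eq:mass}.
\end{proof}

The second identity in \eqref{eq:mass} is the classical formula for the mean wait
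\citep{Marshall}.

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Let $\ell=\E|L|=\beta(\xi)/3$. For $y,c\ge0$, independence and the density bound
give
\[
\Prob(W\le y)\,\Prob(|L|\le c)\le\Prob(-c\le W+L\le y+c)\le(y+2c)/m.
\]
Integrate over $c\in[0,2\ell]$. Since
$\int_0^{2\ell}\Prob(|L|\le c)\,dc\ge2\ell-\E|L|=\ell$, we obtain
$m\,\Prob(W\le y)\le2y+4\ell$. Conditioning on $L$ now gives
\[
\E J=m\,\Prob(W+L<0)\le m\,\Prob(W\le|L|)\le6\ell=2\beta(\xi),
\]
which is \eqref{eq:b}. Proposition~\ref{prop:four} with the triple
\eqref{eq:triple} then gives $\dW(W,\Ex)\le8\ell$. As $\delta\Ex$ has the law of
$Y_2$, Lemma~\ref{lem:basic} yields \eqref{eq:Y2}.

Finally, insert $(W+S-u)^+=W+S-u+(u-W-S)^+$ into \eqref{eq:cycle} to get
$\E V=\E W+\E S-r+b$. With $\E W=m-\E J$ and $b=\delta\,\E J$, this becomes
\[
\E Y_2-\E X=\delta(m-\E V)=\delta\,(r-\E S+\rho\,\E J),
\]
and \eqref{eq:mean} follows.
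\end{proof}

\section{Future directions}\label{sec:future}

\paragraph{Models with several clocks.}
Our argument uses the independence of $W$ and the next step $\xi$, which factors
the left side of \eqref{eq:lindley}. The total count in a join-the-shortest-queue
system has no such recursion, whereas the BAR approach of BS still applies to it.
It would be useful to have an analogue of Lemma~\ref{lem:density} that controls
the boundary term of that model.

\paragraph{Sharp constants.}
The proof of Theorem~\ref{thm:boundary} gives $\E J\le2\beta(\xi)$ and
$\dW(\delta W,Y_2)\le\frac83\delta\beta(\xi)$. We have not optimized either
constant, and we do not know their best values.

\appendix

\section{The statements of Braverman and Scully: supporting proofs}

Nothing in this appendix is used in the proofs of Theorems~\ref{thm:main}
and~\ref{thm:boundary}.

\subsection{The two remainders in their Theorem 1}\label{app:split}

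Fix a $1$-Lipschitz function $h$, and set
\[
g(x)=\E h(x+Y)-\E h(Y),\qquad q(x)=g(x)-h(x)+\E h(Y).
\]
Then $g(0)=0$, $g$ is $1$-Lipschitz, and $q$ is $2$-Lipschitz. Integration by
parts gives $q=(\E Y)g'$. The solution $f_h$ of the Poisson equation in BS has
$f_h'=g/\delta^2$. Arrivals occur at rate $\lambda$ and find work distributed as
$W$, so the two remainders defined in Proposition~1 of BS are
\begin{align*}
\epsilon_0&=\E g(X)+\delta^{-1}\E\big[(\rho-1(X>0))\,g(X-\delta\rho R)\big],\\
\epsilon_A&=\lambda\,\E\big[f_h(\delta W+\delta\zeta)-f_h(\delta W)\big]-\E q(X).
\end{align*}
Use $\rho-1(X>0)=1(X=0)-\delta$ in the first, and Taylor's formula with the
definition of $L_\zeta$ in the second:
\begin{align*}
\epsilon_0&=\E\big[g(X)-g(X-\delta\rho R)\big]
+\delta^{-1}\E\big[1(X=0)\,g(-\delta\rho R)\big],\\
\epsilon_A&=\E q(\delta W+\delta L_\zeta)-\E q(\delta V).
\end{align*}
Since $\E R=r$ by \eqref{eq:cycle}, the Lipschitz bounds and Lemma~\ref{lem:basic}
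give
\[
|\epsilon_0|\le\delta\rho r+\rho b,\qquad
|\epsilon_A|\le2\delta\big(\tfrac13\beta(\zeta)+\E S+r\big).
\]
These are at most the first and second brackets of \eqref{eq:BS}, respectively.

It remains to identify the sum. As $u$ runs from $0$ to $U$, the quantity
$(W+S-u)^+-\rho(U-u)$, which is the unscaled compensated workload of BS, moves
from $W+\zeta$ to $(W+\xi)^+$ with slope $\rho-1(W+S>u)$. By \eqref{eq:cycle}, the
second term in the definition of $\epsilon_0$ therefore equals
$\lambda\E[f_h(\delta(W+\xi)^+)-f_h(\delta W+\delta\zeta)]$. Hence
\[
\epsilon_0+\epsilon_A=\E h(X)-\E h(Y)
+\lambda\,\E\big[f_h(\delta(W+\xi)^+)-f_h(\delta W)\big].
\]
The two variables in the last bracket have the same law. Their difference is
integrable, because $f_h'$ grows at most linearly, $\E W<\infty$, and
$\E\xi^2<\infty$. Truncating both at $\pm n$ and using dominated convergence shows
that the difference has mean zero. Thus
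$|\E h(X)-\E h(Y)|\le|\epsilon_0|+|\epsilon_A|$, as BS assert.

\subsection{The constants in their Theorem 2}\label{app:constants}

Suppose that $U$ has a density whose hazard rate is at most $\bar\eta$;
monotonicity will not be needed. Let $\bar B$ and $\bar I$ be the busy and idle
periods. Within a cycle, $(W_k+S_k-U_k)^-$ equals $\bar I$ for the last customer
and is zero for the others. So $\Prob(\bar I>x)=\E N\,\Prob(I>x)$ for $x\ge0$, and
$\bar I$ has the law of $I$ given $I>0$. In particular $\E\bar I=a\,\E N$. Wald's
identity gives $\E\bar B=\E S\,\E N$, and hence $\E\bar I=\delta\,\E\bar B/\rho$.

\paragraph{The error in the mean.}
BS prove that $|\E Y_2-\E X|\le\delta(K_1+\dots+K_5)$. Their constants satisfy
$K_1=r+\E S$ and $K_2\ge0$, and $K_5$ is a nonnegative multiple of
\[
\E S^2-\rho\,\E U^2+\lambda\E U^3/3=\lambda\,\E\int_0^U(S-u)^2\,du\ge0.
\]
Dropping nonnegative terms from their $K_3$ and $K_4$ leaves
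\[
K_3+K_4\ge
\frac{\lambda\big(\frac53\E U^3+3\,\E S^3\big)}{\E Y_2}\,\bar\eta\,\delta\,\E\bar B
=\frac{\frac{10}3\E U^3+6\,\E S^3}{\E\xi^2}\,\rho\,\bar\eta\,\E\bar I.
\]
The hazard rate bound gives
$\Prob(I>x)=\Prob(U>W+S+x)\ge e^{-\bar\eta x}\,\Prob(I>0)$, so
$\bar\eta\,\E\bar I\ge1$. Since $|\xi|^3\le U^3+S^3$, we conclude that
$K_3+K_4\ge\frac{10}3\rho\,\beta(\xi)$. The right side of \eqref{eq:mean} is
therefore at most $\delta(K_1+\dots+K_5)$.

\paragraph{The busy period.}
Let $\sigma^2=\Var(\xi)$ and $\gamma=\E|\xi|^3/\sigma^3$. The theorem of BS also
records the bounds
\[
\E\bar B\le\frac{\rho\,\sigma^2}{2\delta\,\E\xi^+}
\qquad\text{and}\qquad
\E\bar B\le0.9\,\frac{\rho\,\sigma}{\delta}\,e^{5.4\gamma+0.8a/\sigma},
\]
the second of which is due to \citet{Loulou}.

For the first, recall that iterating Lindley's recursion represents $W$ as the
maximum of the random walk with steps $\xi$. Restarting the walk when it first
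becomes positive gives $\E W\ge\E\xi^++\Prob(W>0)\,\E W$. Since
$\Prob(W=0)=1/\E N$, it follows from \eqref{eq:mass} and $\E I^2\ge a^2$ that
\[
\E N\,\E\xi^+\le\E W=\frac{\E\xi^2-\E I^2}{2a}\le\frac{\sigma^2}{2a}.
\]
The last step is Kingman's bound. Multiplying by $\E S=\rho a/\delta$ proves the
claim. For the second, \eqref{eq:b} gives
\[
\frac{\delta}{\rho}\,\E\bar B=\E\bar I\le\frac{\E\bar I^2}{\E\bar I}=2\,\E J
\le4\beta(\xi)\le4\sigma\gamma\le0.9\,\sigma e^{5.4\gamma}.
\]

\end{document}
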